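\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[itemize]{leftmargin=*}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Subquadratic Annotation Schemes for Diameter\\ and All-Pairs Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an annotation scheme, a verifier reads a data stream once and then checks a single message from an untrusted prover. The total cost is the verifier's space plus the length of the message. Every problem on $n$-vertex simple graphs has a scheme of total cost $O(n^2)$, and Thaler \cite{Tha16} asked whether the diameter has one of total cost $o(n^2)$.

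We show that it does. Our scheme has total cost $O(n^2(\log\log n)^5/\log n)$. It is exact, and it handles directed graphs, edge deletions, and integer lengths up to $\polylog n$. At the same cost it verifies all eccentricities, the distribution of distances, and the size of the transitive closure.

The main tool is a degree reduction theorem. Given roughly $N$ monotone DNFs of small width on $N$ bits, a prover can reveal a small fraction of the input so that all of the DNFs become low-degree integer polynomials, whose correctness follows from one low-degree equation. The number of terms in the DNFs is irrelevant. As a second application, constant-depth circuits with near-linearly many gates and any number of wires have schemes of total cost $N/2^{(\log N)^{\Omega(1)}}$.
\end{abstract}

\section{Introduction}

A client that hands a large data set to a server may later want answers about the data without having to trust the server. The annotated data streaming model of Chakrabarti, Cormode, McGregor and Thaler \cite{CCMT14} describes the non-interactive form of this task. The client (the \emph{verifier}) keeps a secret summary of the stream. The server (the \emph{prover}) sends an answer with a proof, and the verifier tests the proof against the summary. Soundness must hold against provers of unlimited power. A protocol in this model is called a \emph{scheme}.

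\paragraph{Graph Streams.}
Several graph problems that need $\Omega(n^2)$ space without a prover have \emph{semi-streaming} schemes, meaning schemes of total cost $n\polylog n$. These schemes typically rest on one of two facts. Either the answer is a polynomial of constant degree in the adjacency matrix, as for triangle counting, or it has a witness with a few numbers per vertex, as for maximum matching \cite{Tha16,CGT20}.

Thaler \cite[Section 5]{Tha16} asked whether total cost $o(n^2)$ is possible for three further problems: shortest $s$-$t$ path, maximum flow, and diameter. The first has a short witness, namely a path and one distance label per vertex, and schemes for it appear in \cite{CMT13,CG19,CGT20}. Trabelsi \cite{Tra26} recently found a short witness for the second and obtained a semi-streaming scheme. To our knowledge the question for diameter has remained open.

Neither approach applies directly to diameter. An upper bound on the diameter asserts the existence of about $n^2$ paths, and no sparse subgraph need contain them. For example, deleting any edge of $K_{n/2,n/2}$ raises its diameter. Running a single-source scheme from every vertex uses at least $n^2$ bits of proof. Walks of bounded length can be counted by low-degree polynomials, but the verifier needs to know that each of $n^2$ counts is nonzero, and the counts can be polynomially large.

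In this paper we combine the two approaches. The prover sends a partial witness of $o(n^2)$ bits, after which all distances are low-degree polynomials of the input.

\subsection{Summary of Contributions and Techniques}

\subsubsection{A Scheme for Distances}

\begin{theorem}[Informal Version of Theorem \ref{thm:main}]\label{thm:main-informal}
The exact diameter of a dynamic graph, directed or undirected, has a scheme of total cost $O(n^2(\log\log n)^5/\log n)$. The same holds for the radius, the list of all eccentricities, the number of pairs at each distance, and the size of the transitive closure.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
Method & Total Cost for Diameter\\
\hline
Store the adjacency matrix & $\Theta(n^2)$\\
\hline
Run a single-source scheme \cite{CGT20} from each vertex & $\Omega(n^2)$\\
\hline
Theorem \ref{thm:main} & $O(n^2(\log\log n)^5/\log n)$\\
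\hline
Theorem \ref{thm:circuits}, to test a constant bound on the diameter & $n^2/2^{\Omega((\log n)^{1/3})}$\\
\hline
\end{tabular}
\caption{Schemes for the diameter of an unweighted graph.}
\end{table}

Theorem \ref{thm:main-informal} answers Thaler's question, but the saving is only about a logarithmic factor. We do not reach total cost $n^{2-\varepsilon}$, and our verifier takes quasi-polynomial time to check the proof. We also leave open the first problem of \cite{Tha16}, which asks for an explicit lower bound above the square root of the input size.

\subsubsection{Schemes for Circuits and Graph Queries}

The method applies well beyond distances, and it saves more when long paths are not involved.

\begin{theorem}[Informal Version of Theorem \ref{thm:circuits}]\label{thm:circuits-informal}
A uniform constant-depth circuit on $N$ bits with $N\polylog N$ gates, each a DNF of constant width and arbitrary size, has a scheme of total cost $N/2^{(\log N)^{\Omega(1)}}$. Every fixed graph query built from union, complement, converse, composition and transitive closure has a scheme of total cost $o(n^2)$ for the size of its answer.
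\end{theorem}

The first statement covers every graph property that can be written in first-order logic with three variables.

\medskip
\noindent\textbf{Overview of the Proof.}
A standard use of low-degree extensions checks a polynomial equation of degree up to about $\log n/\log\log n$ in the adjacency matrix at cost $n^2/\polylog n$. The equation may be chosen after the stream has ended. Our task is to express distances within this degree.

The statement that some path of at most $k$ edges joins $u$ to $v$ is a monotone DNF of width $k$. The usual way to turn an OR into an integer polynomial is to subsample its terms at geometrically decreasing rates, so that exactly one true term survives at some rate. With up to $n^{k}$ true terms, this takes about $k\log n$ rates. Making it work for all pairs takes about $\log n$ repetitions. Either factor alone exceeds the degree that we can afford.

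The prover removes both factors. First, it reveals a random $1/s$ fraction $H$ of the edges. In place of paths we count the \emph{inclusion-minimal} sets of edges that complete a path together with $H$. The expected number of these in the graph is at most $s^k$, whatever the value of $n$, so $O(k\log s)$ rates suffice. Second, we use only $O(\log s)$ repetitions, and the prover reveals a path for each of the few pairs on which they fail. The degree becomes $O(k^2\log^2 s)$. The verifier need not trust that any of these choices were random, because a sum of nonnegative terms detects every error.

To handle long paths, the prover adds about $n^2/k^2$ weighted shortcuts, after which every distance is attained using at most $k$ original edges. Each shortcut is justified by a DNF that involves only strictly shorter shortcuts. All shortcuts can therefore be checked together with no further growth in degree. This proves upper bounds on all distances. The triangle inequality, which is one more low-degree equation, shows that these bounds are exact.

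\subsection{Other Related Work}

Lemma \ref{lem:poly} is a multivariate form of the inner product protocol of Aaronson and Wigderson \cite{AW09} and its streaming version \cite{CCMT14}, both of which descend from the sum-check protocol \cite{LFKN92}. The counting argument in Lemma \ref{lem:fragments} is the minimal fragment argument of Park and Pham \cite{PP24}, which follows work on sunflowers by Alweiss, Lovett, Wu and Zhang \cite{ALWZ21}. Isolation by hashing is due to Valiant and Vazirani \cite{VV86}. Its use to build integer polynomials for OR is due to Beigel, Reingold and Spielman \cite{BRS91} and to Tarui \cite{Tar93}.

Gur and Raz \cite{GR15} used probabilistic polynomials in stream verification, in a model with shared randomness. The scheme for frequency-based functions in \cite{CCMT14} lowers a degree by having the prover list the heavy items. Valiant's depth reduction \cite{Val77} also simplifies a computation by fixing a small fraction of its values, but it needs a linear number of wires.

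The two size bounds in Lemma \ref{lem:shortcuts} are known. Subgraphs that preserve long distances were studied by Bollob\'as, Coppersmith and Elkin \cite{BCE05}. The bound of about $n^2/k^2$ shortcuts goes back to the sampling method of Ullman and Yannakakis \cite{UY91}; see \cite{BRR10} for a greedy construction of a similar kind. We include a proof because we need the shortcuts to justify one another. For lower bounds in the annotated model, see \cite{CCMT14,Tha16,GS24}.

\section{Models of Streaming Computation}

Logarithms are in base 2, and input sizes are assumed to be sufficiently large.

\paragraph{Streams.}
Each token of a stream adds an integer, possibly negative, to one coordinate of a vector $f\in\mathbb{Z}^U$ that starts at zero. We assume that the final vector lies in $\{0,\dots,B\}^U$ for a known bound $B\le\polylog U$. Intermediate values are unrestricted. We describe the final vector by the $N=BU$ bits
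\[
x_{j,w}=\mathbf{1}[f_j=w],\qquad j\in[U],\ w\in[B].
\]
For graphs, $U=n^2$, and $x_{(u,v),w}=1$ means that there is an edge of length $w$ from $u$ to $v$. Unweighted simple graphs are the case $B=1$. For undirected graphs, each update is applied to both orientations. We write $\dist(u,v)=\infty$ if $v$ cannot be reached from $u$.

\paragraph{Online Schemes.}
The verifier reads the stream once, using random bits hidden from the prover. It then reads a message from the prover and either outputs a value or rejects. For every stream, some message must lead to the correct output with probability 1. For every stream and every message, the probability of an incorrect output must be at most $1/3$. The \emph{total cost} is the message length plus the verifier's space, in bits. The online schemes of \cite{CCMT14,Tha16} may also receive annotation during the stream. We do not need this freedom.

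\paragraph{Explicit Polynomials.}
Our polynomials depend on a string $\alpha$ of length $\poly(N)$ sent by the prover. We call a family of integer polynomials \emph{explicit} if an algorithm with $\polylog N$ workspace and read access to $\alpha$ can print any requested member as a sum of monomials with coefficients $\pm1$, repetitions allowed. Such a sum has at most $2^{\polylog N}$ terms. Explicitness is preserved by sums over indices of $\polylog N$ bits and by products of $\polylog N$ factors, since the algorithm can keep one counter per factor. Hence it is also preserved by substitution into an explicit polynomial of degree $\polylog N$. We nest these operations only a constant number of times.

\paragraph{Certificates.}
A \emph{certificate} of length $a$ and degree $\Delta\ge1$ for a map $\Phi:\bits^N\to\bits^M$ assigns to each $\alpha\in\bits^a$ integer polynomials $Z^\alpha,P^\alpha_1,\dots,P^\alpha_M$ of degree at most $\Delta$, with two properties.
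\begin{enumerate}
\item \emph{Completeness.} For every $x\in\bits^N$ there is an $\alpha$ with $Z^\alpha(x)=0$.
\item \emph{Soundness.} For every $x\in\bits^N$ and every $\alpha$, if $Z^\alpha(x)=0$ then $P_i^\alpha(x)=\Phi(x)_i$ for all $i$.
\end{enumerate}
The certificate is explicit if these polynomials are. A string that does not have the prescribed format is assigned $Z^\alpha=1$. We usually omit the superscript.

The strings $\alpha$ consist mostly of sparse sets. A subset of $[V]$ of size at most $m$ is written as its sequence of gaps, with $O(1+\log g)$ bits for a gap $g$. By concavity this takes $O(m\log(2+V/m))$ bits. Membership can be tested by a scan in logarithmic space.

\section{Upper Bounds}

\subsection{A Scheme for One Polynomial Equation}

\begin{lemma}\label{lem:poly}
Let $(Z^\alpha)_{\alpha\in\bits^a}$ be an explicit family of polynomials of degree at most $\Delta$ in $x$. There is a constant $\gamma>0$, depending only on the exponents in the polylogarithmic bounds above, for which the following holds. Suppose that
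\begin{equation}\label{eq:budget}
2\le s\le\sqrt U\qquad\text{and}\qquad \Delta\log(s\log U)\le\gamma\log U .
\end{equation}
Then there is a protocol of total cost $O(a+U/s)$ in which the prover sends $\alpha$ and a proof after the stream. If $Z^\alpha(x)=0$, some proof is always accepted. Otherwise every proof is accepted with probability at most $1/U$.
\end{lemma}

\begin{proof}
Fix a prime $p$ of $\polylog U$ bits that exceeds both $U^3$ and the bound on the number of printed monomials. Then $|Z^\alpha(x)|<p$, so it suffices to test the equation in $\F_p$. Put $q=s\Delta\lceil\log p\rceil$. Arrange $f$, padded with zeros, as an array $f(i,b)$ with $i\in[\lceil U/q\rceil]$ and $b\in[q]$.

Let $\delta_1,\dots,\delta_q$ be the Lagrange basis polynomials for the points $1,\dots,q$ of $\F_p$. Let $\chi_0,\dots,\chi_B$ be those for the points $0,\dots,B$. Define
\[
\tilde f(i,Y)=\sum_{b\in[q]}f(i,b)\delta_b(Y),
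\qquad
z_{(i,b),w}(Y)=\delta_b(Y)\,\chi_w\bigl(\tilde f(i,Y)\bigr).
\]
Every variable $x_e$ satisfies $x_e=\sum_{y\in[q]}z_e(y)$. The same holds for a dummy variable $x_0=1$ if we set $z_0=\delta_1$. Pad all monomials with $x_0$ and write $Z^\alpha=\sum_\mu\epsilon_\mu\prod_{l=1}^\Delta x_{e(\mu,l)}$, where $\epsilon_\mu=\pm1$. Set
\begin{equation}\label{eq:g}
g(Y_1,\dots,Y_\Delta)=\sum_\mu\epsilon_\mu\prod_{l=1}^\Delta z_{e(\mu,l)}(Y_l).
\end{equation}
This polynomial has degree less than $(B+1)q$ in each variable, and its sum over $[q]^\Delta$ is $Z^\alpha(x)$.

\medskip\noindent\textbf{Prover's computation.}
The prover sends $\alpha$ and the coefficients of a polynomial $g'$ with the same degree bounds. An honest prover sends $g'=g$.

\medskip\noindent\textbf{Verifier's computation.}
Before the stream, the verifier draws independent uniform $r_1,\dots,r_\Delta\in\F_p$. It maintains $\tilde f(i,r_l)$ for all $i$ and $l$. These values are linear in $f$ and do not depend on $\alpha$. After storing the prover's message, it computes $g(r_1,\dots,r_\Delta)$ from \eqref{eq:g}, one monomial at a time. It accepts if $g'$ takes the same value at this point and the sum of $g'$ over $[q]^\Delta$ is zero.

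\medskip\noindent\textbf{Completeness and soundness.}
If $Z^\alpha(x)=0$, then $g$ passes both tests. Otherwise, a polynomial $g'$ that passes the second test differs from $g$. Both are independent of the $r_l$. By the Schwartz--Zippel lemma, the first test passes with probability at most $\Delta(B+1)q/p\le1/U$.

\medskip\noindent\textbf{Costs.}
The sketch takes $\Delta\lceil U/q\rceil\lceil\log p\rceil=O(U/s)$ bits. Since $(B+1)q\le(s\log U)^{O(1)}$, condition \eqref{eq:budget} with small $\gamma$ bounds the number of coefficients of $g'$ by $U^{1/3}$. They take $O(U/s)$ bits, and the remaining workspace is polylogarithmic.
\end{proof}

\subsection{Degree Reduction for Many DNFs}

We view a monotone DNF $\varphi$ of width $k$ as a family of subsets of $[N]$, called \emph{terms}, each of size at most $k$. It is true at $x$ if the support of $x$ contains a term. The empty term is allowed. We write $x^T=\prod_{e\in T}x_e$.

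\begin{theorem}\label{thm:dnf}
Let $\varphi_1,\dots,\varphi_M$ be monotone DNFs of width $k\ge1$ on $N$ variables. Let $s$ be an integer with $\max(2,k)\le s\le N$ and $M\le s^2N$. Then the map $x\mapsto(\varphi_1(x),\dots,\varphi_M(x))$ has a certificate of
\[
\text{length}\quad O\Bigl(\frac{N\log s}{s}+k^2\log^2s\,\log N\Bigr)
\qquad\text{and degree}\quad O(k^2\log^2s).
\]
It is explicit if $k\le\polylog N$ and the terms of each $\varphi_i$ can be recognized in $\polylog N$ space.
\end{theorem}

For $H\subseteq[N]$, call a set $T\subseteq[N]\setminus H$ an \emph{$H$-fragment} of $\varphi$ if $H\cup T$ contains a term and $T$ is inclusion-minimal with this property. Fragments have size at most $k$. The definition does not mention $x$, so a verifier that knows $H$ can list them. The next lemma, proved by the argument of \cite{PP24}, shows that few of them lie in the support of $x$.

\begin{lemma}\label{lem:fragments}
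Let $\varphi$ have width $k$, let $X\subseteq[N]$, and let $H$ contain each element of $X$ independently with probability $1/s$. The expected number of $H$-fragments of $\varphi$ contained in $X$ is at most $s^k$.
\end{lemma}

\begin{proof}
For $J\subseteq X$, let $\pi(J)$ be the probability that $H=J$. If $J$ contains a term, fix one and call it $F(J)$.

Suppose that $T\subseteq X$ is an $H$-fragment, and put $J=H\cup T$. The set $F(J)\setminus H$ lies in $T$ and completes a term together with $H$. By minimality it equals $T$. In particular $T\subseteq F(J)$. The pair $(J,T)$ determines $H=J\setminus T$, and $\pi(H)=\pi(J)(s-1)^{|T|}$. Summing over the sets $J$ that contain a term, the expectation is at most
\[
\sum_{J}\pi(J)\sum_{T\subseteq F(J)}(s-1)^{|T|}=\sum_J\pi(J)\,s^{|F(J)|}\le s^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dnf}]
Put $R=14\lceil\log s\rceil$ and $\ell=\lceil(k+4)\log s\rceil+1$. Encode sets of size at most $k$ injectively by strings of $k\lceil\log(N+1)\rceil$ bits. The string $\alpha$ consists of
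\begin{itemize}
\item two sets $H,H'\subseteq[N]$ with $|H|+|H'|\le3N/s$, and
\item affine maps $h_1,\dots,h_R$ over $\F_2$ from the encodings to $\bits^\ell$.
\end{itemize}
It has the stated length.

For $i\in[M]$, $\rho\in[R]$ and $j\in[\ell]$, let $S_{i,\rho,j}$ be the sum of $x^T$ over the $H$-fragments $T$ of $\varphi_i$ for which the first $j$ bits of $h_\rho(T)$ are zero. Let $E_i$ be the sum of $x^F$ over the terms $F$ of $\varphi_i$. Define
\[
Q_i=\begin{cases}
0&\text{if $H'$ contains a term of $\varphi_i$},\\[2pt]
\prod_{\rho=1}^R\prod_{j=1}^\ell(1-S_{i,\rho,j})&\text{otherwise},
\end{cases}
\]
and set
\begin{equation}\label{eq:Z}
P_i=1-Q_i,\qquad Z=\sum_{e\in H\cup H'}(1-x_e)+\sum_{i=1}^M E_i\,Q_i^2 .
\end{equation}
All degrees are at most $k+2kR\ell=O(k^2\log^2s)$. Whether a set is a fragment can be decided by searching over sets of size at most $k$. This proves the claim about explicitness.

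Fix $x\in\bits^N$ and let $X$ be its support.

\medskip\noindent\textbf{Soundness.}
Every summand of $Z(x)$ in \eqref{eq:Z} is nonnegative. If $Z(x)=0$, they all vanish, and in particular $H\cup H'\subseteq X$.

If $\varphi_i(x)=1$, then $E_i(x)\ge1$, which forces $Q_i(x)=0$. If $\varphi_i(x)=0$, then $H'$ contains no term and $X$ contains no $H$-fragment. Every $S_{i,\rho,j}(x)$ is then zero, so $Q_i(x)=1$. In both cases $P_i(x)=\varphi_i(x)$.

\medskip\noindent\textbf{Completeness.}
Choose $H\subseteq X$ as in Lemma \ref{lem:fragments}, and choose the maps $h_\rho$ independently and uniformly. Fix $i$ with $\varphi_i(x)=1$, and let $\cT$ be the set of its $H$-fragments inside $X$. This set is nonempty, because $X\setminus H$ completes a term. By Markov's inequality, $|\cT|\le s^{k+4}$ except with probability $s^{-4}$.

Condition on an $H$ for which this bound holds. Put $j=\lceil\log|\cT|\rceil+1\le\ell$ and $\lambda=|\cT|2^{-j}$, so that $1/4\le\lambda\le1/2$. The values of a uniform affine map are uniform and pairwise independent. Hence, for each $\rho$,
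\[
\Pr[S_{i,\rho,j}(x)=1]\ \ge\ |\cT|2^{-j}-|\cT|(|\cT|-1)2^{-2j}\ \ge\ \lambda-\lambda^2\ \ge\ \frac3{16}.
\]
The probability that this happens for no $\rho$ is at most $(13/16)^R\le s^{-4}$, since $(13/16)^{14}<1/16$.

Call $i$ \emph{missed} if $\varphi_i(x)=1$ and no $S_{i,\rho,j}(x)$ equals 1. Each $i$ is missed with probability at most $2s^{-4}$. For every missed $i$, pick a term of $\varphi_i$ inside $X$, and let $H'$ be the union of these terms. Then
\[
\mathbb{E}\bigl[|H|+|H'|\bigr]\le N/s+2kMs^{-4}\le3N/s .
\]
Fix an outcome with $|H|+|H'|\le 3N/s$. We have $H\cup H'\subseteq X$. Every true $\varphi_i$ has $Q_i(x)=0$, and every false one has $E_i(x)=0$. Thus $Z(x)=0$.
\end{proof}

\subsection{A Subquadratic Scheme for Distances}

For a constant $c$, a \emph{distance statistic} is a sum
\[
\sum_{u_1,\dots,u_c\in[n]}\psi\Bigl(u_1,\dots,u_c,\ \bigl(\dist(u_i,u_j)\bigr)_{i,j\in[c]}\Bigr),
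\]
where $\psi$ takes integer values of magnitude $\poly(n)$. In a list of statistics, we require that one algorithm compute all the functions $\psi$ in $\polylog n$ space. It may read an auxiliary string of $n\polylog n$ bits supplied by the prover.

\begin{theorem}[Formal Version of Theorem \ref{thm:main-informal}]\label{thm:main}
Consider streams that define an $n$-vertex directed graph with lengths in $[B]$, where $B\le\polylog n$. Any list of $n\polylog n$ distance statistics has an online scheme of total cost
\[
O\Bigl(\frac{n^2(\log\log n)^5}{\log n}\Bigr),
\]
with perfect completeness and soundness error at most $n^{-2}$. In particular, this cost suffices for the diameter, the radius, all eccentricities, the number of pairs at each distance, and the size of the transitive closure.
\end{theorem}

We first reduce the number of edges needed on a shortest path, and then build a certificate for the whole distance matrix. Let $K\ge4$ be an integer and put $\Lambda=BK^2$. A \emph{shortcut} is a triple $(a,b,w)\in[n]^2\times[\Lambda]$, regarded as an arc of length $w$ from $a$ to $b$. We reserve the word \emph{edge} for the input graph.

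\begin{lemma}\label{lem:shortcuts}
Every directed graph with lengths in $[B]$ has a set $W$ of $O(n^2\log K/K^2)$ shortcuts $(a,b,w)$, each with $w=\dist(a,b)$, that satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda<\dist(u,v)<\infty$, then $W$ alone contains a $u$-$v$ path of length $\dist(u,v)$.
\item If $\dist(u,v)\le\Lambda$, then some $u$-$v$ path of length $\dist(u,v)$ consists of shortcuts in $W$ and at most $4K$ edges.
\item For each $(a,b,w)\in W$, some $a$-$b$ path of length $w$ consists of shortcuts in $W$ of length less than $w$ and at most $4K$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Long distances.}
Make each vertex a root independently with probability $\theta=4\ln K/K^2$. For each root, take a shortest path tree into it and one out of it. For each pair with $\Lambda<\dist(u,v)<\infty$, fix a shortest path. If this path contains a root, the trees preserve the distance. If it does not, take its edges as well.

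Such a path has $m>K^2$ edges, so its expected contribution is at most $me^{-\theta m}\le K^{-2}$. The expected number of edges taken is therefore at most $2\theta n^2+n^2/K^2$. Fix an outcome that meets this bound, and let $W$ start as a copy of the edges taken. Each of them lies on a shortest path, so its length is the distance between its ends. Property (i) holds. Property (iii) holds as well, using the copied edge as the path.

\medskip\noindent\textbf{Short distances.}
For a pair at finite distance, let $\kappa(u,v)$ be the least number of edges on a $u$-$v$ path of length $\dist(u,v)$ made of edges and current shortcuts. Adding shortcuts never increases $\kappa$.

Suppose that some pair has $\dist(u,v)\le\Lambda$ and $\kappa(u,v)>4K$. Take a path that attains $\kappa(u,v)$, and let $(a_1,b_1),(a_2,b_2),\dots$ be its edges in order. Since lengths are positive, the $a_i$ are distinct, and so are the $b_i$. Every subpath is shortest and has the fewest possible edges, as otherwise we could replace it. Thus $\kappa(a_i,b_j)=j-i+1$ for $i\le j$.

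Add the shortcut from $a_{K+1}$ to $b_{3K}$, with length equal to their distance, which is at most $\Lambda$. The subpath that it spans has $2K$ edges, and every shortcut on that subpath is strictly shorter. So (iii) is maintained.

Now consider the $K^2$ pairs $(a_i,b_j)$ with $1\le i\le K$ and $3K<j\le4K$. Before the addition, each had $\kappa>2K$. Afterwards, each has $\kappa\le j-i+1-2K\le2K$. A pair can cross this threshold only once. The process therefore stops after at most $n^2/K^2$ additions, and then (ii) holds.
\end{proof}

Let $\mathcal{D}=\{0,1,\dots,n\Lambda\}\cup\{\infty\}$. In the next statement, every $x\in\bits^{Bn^2}$ is read as a graph, possibly with loops and parallel edges.

\begin{proposition}\label{prop:dist}
For $4\le K\le\log n$, the map
\[
x\longmapsto\bigl(\mathbf{1}[\dist(u,v)=t]\bigr)_{u,v\in[n],\ t\in\mathcal{D}}
\]
has an explicit certificate of length $O(n^2\log^2\Lambda/K^2)$ and degree $O(K^2\log^2\Lambda)$.
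\end{proposition}

\begin{proof}
The string $\alpha$ begins with a set $W$ of shortcuts whose size obeys the bound in Lemma \ref{lem:shortcuts}. As a subset of $[n]^2\times[\Lambda]$, it takes $O(n^2\log^2\Lambda/K^2)$ bits. We make no assumption that its lengths are correct. Let $\dist_W$ denote distance using $W$ alone.

The set $W$ determines the following monotone DNFs of width $4K$. In both definitions, $F$ ranges over sets of at most $4K$ potential edges, that is, of variables.
\begin{itemize}
\item For $u,v\in[n]$ and $0\le t\le\Lambda$, the terms of $A_{u,v,t}$ are the sets $F$ such that $F\cup W$ contains a $u$-$v$ path of length at most $t$.
\item For $\omega=(a,b,w)\in W$, the terms of $C_\omega$ are the sets $F$ such that $F$, together with the members of $W$ of length less than $w$, contains an $a$-$b$ path of length at most $w$.
\end{itemize}
There are at most $(2\Lambda+1)n^2$ of these DNFs. By Savitch's theorem, their terms can be recognized, and $\dist_W$ computed, in polylogarithmic space given $W$.

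Apply Theorem \ref{thm:dnf} with $N=Bn^2$, $k=4K$ and $s=\Lambda$. Its string has length $O(n^2\log\Lambda/K^2)$ and forms the rest of $\alpha$. Let $Z_0$ be its check polynomial, and let $\widehat A_{u,v,t}$ and $\widehat C_\omega$ be its output polynomials. With $\widehat A_{u,v,-1}=0$, our output polynomials are
\[
I_{u,v,t}=\begin{cases}
\widehat A_{u,v,t}-\widehat A_{u,v,t-1}&\text{if }t\le\Lambda,\\[2pt]
(1-\widehat A_{u,v,\Lambda})\cdot\mathbf{1}[\dist_W(u,v)=t]&\text{if }t>\Lambda .
\end{cases}
\]
Our check polynomial is $Z=Z_0^2+Z_1^2+Z_2^2$, where
\[
Z_1=\sum_{\omega\in W}(1-\widehat C_\omega),
\qquad
Z_2=\sum_{u,v,v'\in[n]}\ \sum_{w\in[B]}\ \sum_{\substack{t,t'\in\mathcal{D}\\ t<\infty,\ t'>t+w}}
x_{(v,v'),w}\,I_{u,v,t}\,I_{u,v',t'} .
\]
These polynomials are explicit and have degree $O(K^2\log^2\Lambda)$.

Let $D(u,v)$ be the least $t\le\Lambda$ for which $A_{u,v,t}(x)$ is true. If there is none, let $D(u,v)=\dist_W(u,v)$, which then exceeds $\Lambda$. Whenever $Z_0(x)=0$, the polynomials $\widehat A$ and $\widehat C$ take the values of their DNFs. In that case:
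\begin{itemize}
\item $I_{u,v,t}(x)=\mathbf{1}[D(u,v)=t]$;
\item $Z_1(x)$ counts the false $C_\omega$;
\item $Z_2(x)$ counts the choices of a vertex $u$ and an edge $(v,v')$ of length $w$ with $D(u,v')>D(u,v)+w$.
\end{itemize}

\noindent\textbf{Completeness.}
Take $W$ from Lemma \ref{lem:shortcuts}, and choose the rest of $\alpha$ so that $Z_0(x)=0$. Property (iii) gives $Z_1(x)=0$. All shortcut lengths are true distances, so (i) and (ii) give $D=\dist$. The triangle inequality then gives $Z_2(x)=0$.

\medskip\noindent\textbf{Soundness.}
Suppose that $Z(x)=0$, so that $Z_0(x)=Z_1(x)=Z_2(x)=0$. We claim that every $\omega=(a,b,w)\in W$ has $\dist(a,b)\le w$, and argue by induction on $w$. Since $C_\omega$ is true, some $a$-$b$ path of length at most $w$ consists of actual edges and of shortcuts of length less than $w$. By induction, each of those shortcuts can be replaced by a path in the graph that is no longer. This proves the claim. It follows that $D(u,v)\ge\dist(u,v)$ for all pairs.

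For the reverse inequality, note that $D(u,u)=0$, because $A_{u,u,0}$ has the empty term. Since $Z_2(x)=0$, every edge $(v,v')$ of length $w$ satisfies $D(u,v')\le D(u,v)+w$. Summing along a shortest path gives $D(u,v)\le\dist(u,v)$. Hence $D=\dist$, and all outputs are correct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=\lfloor\beta\sqrt{\log n/(\log\log n)^3}\rfloor$ for a small constant $\beta>0$. Then $\log\Lambda=\Theta(\log\log n)$. The prover sends the auxiliary string, a claimed value $\sigma_\psi$ for each statistic, and a string for the certificate of Proposition \ref{prop:dist}. Together these take $O(n^2(\log\log n)^5/\log n)$ bits. They determine the explicit polynomial
\[
Z^*=Z^2+\sum_\psi\Bigl(\sigma_\psi-\sum_{\mathbf{u}\in[n]^c}\ \sum_{\mathbf{t}\in\mathcal{D}^{c\times c}}\psi(\mathbf{u},\mathbf{t})\prod_{i,j\in[c]}I_{u_i,u_j,t_{ij}}\Bigr)^2 .
\]
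An honest prover can make $Z^*(x)=0$. Conversely, $Z^*(x)=0$ implies $Z(x)=0$, and then every $\sigma_\psi$ is correct.

The degree of $Z^*$ is $O(\beta^2\log n/\log\log n)$. For small $\beta$, condition \eqref{eq:budget} holds with $U=n^2$ and $s=\lceil\log n\rceil$. Lemma \ref{lem:poly} therefore checks the equation $Z^*(x)=0$ with the stated cost and error.

The number of pairs at a given distance and the number at finite distance are distance statistics. For eccentricities, the auxiliary string lists a claimed value $e_u$ for each vertex $u$. Two statistics per vertex count the $v$ with $\dist(u,v)>e_u$ and the $v$ with $\dist(u,v)=e_u$. The verifier requires the first count to be zero and the second to be positive. The diameter and the radius are the largest and the smallest $e_u$.
\end{proof}

We add some remarks on Theorem \ref{thm:main}.
\begin{itemize}
\item \textbf{Verifier Time.} The verifier keeps a linear sketch, and each update takes $\polylog n$ field operations. Checking the proof takes time $2^{\polylog n}$. The sketch does not depend on the functions $\psi$, so they may be chosen after the stream.

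\item \textbf{Multigraphs.} If $f_{(u,v)}\le B$ is a multiplicity, give every variable $x_{(u,v),w}$ length 1. The proof is otherwise unchanged.

\item \textbf{MA Communication.} Suppose that the edges are partitioned between Alice and Bob. Alice can send Bob the verifier's state, so the same bound holds for the online Merlin--Arthur communication complexity of diameter.

\item \textbf{Lower Bounds.} Diameter embeds the \textsc{index} problem on $\Omega(n^2)$ bits. Alice holds an undirected bipartite graph and adds two adjacent hubs, one joined to each side. Bob attaches a path of three edges to each of two vertices on opposite sides. The diameter is 7 exactly when these two vertices are adjacent. Hence $\Omega(n^2)$ space is needed without a prover. By the bound for \textsc{index} in \cite{CCMT14}, every scheme has total cost $\Omega(n)$.
\end{itemize}

\subsection{Sublinear Schemes for Circuits and Graph Queries}

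In this section $B=1$. A \emph{DNF circuit} has its gates in layers. Each gate is a DNF of constant width, with any number of terms, in the inputs, the gates of earlier layers, and their negations. It is \emph{uniform} if the terms of a given gate can be recognized in polylogarithmic space. Circuits of AND, OR and NOT gates with unbounded fan-in are a special case.

A \emph{relational query} is a fixed expression built from the edge relation by union, complement, converse, composition, and reflexive transitive closure. Its answer is a set of pairs of vertices.

\begin{theorem}[Formal Version of Theorem \ref{thm:circuits-informal}]\label{thm:circuits}
Let $c\ge1$ be a constant.
\begin{enumerate}[label=(\alph*)]
\item For a uniform DNF circuit with $N$ inputs, $c$ layers and $N\polylog N$ gates, the number of true gates in the last layer has an online scheme of total cost $N/2^{\Omega((\log N)^{1/(2c+1)})}$.
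\item For a relational query with $c$ operations, the size of the answer has an online scheme of total cost $n^2/(\log n)^{\Omega(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Certificates can be composed. Let $(Z,P)$ be one for $\Phi$ of length $a$ and degree $\Delta$, and let $(Z',P')$ be one for $\Phi'$ of length $a'$ and degree $\Delta'$. Then
\[
Z(x)^2+Z'(P(x))^2\qquad\text{and}\qquad P'(P(x))
\]
form a certificate for $\Phi'\circ\Phi$ of length $a+a'$ and degree $2\Delta\Delta'$. For completeness, choose the first string for $x$ and the second for $\Phi(x)$. For soundness, the vanishing of the first square gives $P(x)=\Phi(x)$. This is a Boolean vector, so the soundness of the second certificate applies to it.

Copies of inputs and negations of outputs can be appended to any certificate at no cost. As in Theorem \ref{thm:main}, a claimed sum of outputs is checked by adding one more square.

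For (a), apply Theorem \ref{thm:dnf} to each layer, with one variable for each literal available to that layer. Take $\log s=\lfloor\beta(\log N)^{1/(2c+1)}\rfloor$ for a small constant $\beta>0$. Then $s$ exceeds every fixed power of $\log N$, so the hypotheses of that theorem hold. The composed certificate has length $N\polylog N/s$ and degree $\Delta=O(\log^{2c}s)$. Thus $\Delta\log(s\log N)=O(\beta^{2c+1}\log N)$, and Lemma \ref{lem:poly} gives the stated cost.

For (b), take $K=\lceil(\log n)^{1/(4c)}\rceil$. Union, complement and converse are polynomial maps of degree at most 2. The composition of two relations consists of $n^2$ monotone DNFs of width 2, to which we apply Theorem \ref{thm:dnf} with $s=K^2$. The reflexive transitive closure is given by the polynomials $1-I_{u,v,\infty}$ of Proposition \ref{prop:dist}. So each operation has a certificate of length $O(n^2\log^2K/K^2)$ and degree $O(K^2\log^2K)$. The composed certificate has degree at most $(\log n)^{1/2+o(1)}$, and Lemma \ref{lem:poly} applies with $s=\lceil\log n\rceil$.
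\end{proof}

For constant $d$, a single layer of $n^2$ gates of width $d$ marks the pairs within distance $d$. Part (a) therefore tests whether the diameter is at most $d$ at total cost $n^2/2^{\Omega((\log n)^{1/3})}$.

Part (a) also applies to every first-order sentence about graphs that uses three variables. A subformula $\exists z\,\phi$ of such a sentence has at most two free variables, so it contributes at most $n^2$ gates. Each gate is an OR, over $z$, of a fixed Boolean combination of atoms and smaller quantified subformulas. This is a DNF of constant width. Universal quantifiers are handled by negation.

\section{Open Questions}

\begin{itemize}
\item Does diameter have a scheme of total cost $n^{2-\varepsilon}$? We do not know this even for testing whether the diameter is at most 3. A polynomial saving in Lemma \ref{lem:poly} requires constant degree, whereas the degree in Theorem \ref{thm:dnf} grows with the saving.

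\item Can every polylogarithmic factor be saved for general graphs, as it can for constant diameter? The obstacle in our proof is the tradeoff in Lemma \ref{lem:shortcuts} between the number of shortcuts and the number of edges per path.

\item Can Theorem \ref{thm:main} be proved with a polynomial-time verifier? Is total cost $o(n^2)$ possible when the edge lengths are polynomially large?

\item Does any explicit problem on simple graphs, under insertions and deletions, have no semi-streaming scheme \cite{Tha16}? Diameter remains a candidate, although Theorem \ref{thm:main} rules out a quadratic lower bound for it.
\end{itemize}

\end{document}
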